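\documentclass[english]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{babel}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title{On the probability of a Condorcet winner: a short proof via volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Suppose that $2k-1$ voters rank $n$ alternatives independently and uniformly at random. Sauermann proved that, for fixed $k$, the probability that some alternative defeats all others by majority is $C_k\cdot n^{-(k-1)/k}+O_k((\ln n)^{1/k}/n)$, where $C_k$ is an explicit integral. We give a short proof of this theorem, which also improves the error term to $O_k(1/n)$. The proof reduces the problem to finding the volume of a region that does not depend on $n$, and compares this region with dilates of one fixed set. We also give a short proof of the formula for the smallest probability of such a winner over all distributions on rankings.
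\end{abstract}

\section{Introduction}

A jury with $2k-1$ members has to award a prize to one of $n$ manuscripts, and each juror has ranked all of them. The jury would like to choose a manuscript that would win a vote against any single rival. If the jury is small and the pile of manuscripts is large, how likely is it that there is one?

In formal terms, $2k-1$ voters each have a ranking of the alternatives $A_1,\dots,A_n$. We say that $A_i$ \emph{defeats} $A_j$ if at least $k$ voters place $A_i$ above $A_j$. A \emph{Condorcet winner} is an alternative that defeats all the others. Two different alternatives cannot both have this property, and Condorcet observed in 1785 that possibly none has it.

The standard random model is the \emph{impartial culture}, in which the rankings are independent and uniformly distributed. Following computations of Garman and Kamien \cite{garman-kamien} and of DeMeyer and Plott \cite{demeyer-plott}, May \cite{may} showed that for fixed $k\geq 2$ the probability of a Condorcet winner tends to zero as $n\to\infty$, and he found its asymptotics for three voters. Sauermann \cite[Theorem 1]{sauermann} found the asymptotics for every $k$, by proving the following theorem with the error term $O_k((\ln n)^{1/k}/n)$. Our proof gives it without the logarithm.

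\begin{theorem}\label{thm-impartial}
Fix $k\geq 1$. In an impartial culture with $2k-1$ voters and $n$ alternatives, a Condorcet winner exists with probability
\[C_k\cdot n^{-(k-1)/k}+O_k(1/n),\qquad\text{where}\qquad C_k=\int_{[0,\infty)^{2k-1}}e^{-\sigma_k(x)}\diff x\]
satisfies $0<C_k<\infty$.
\end{theorem}

Here $\sigma_k(x)$ is the elementary symmetric polynomial of degree $k$ in the coordinates of $x$.

We start as in \cite{sauermann}, by writing the probability as $n\int(1-Q)^{n-1}$ for a certain polynomial $Q$ on the unit cube. The idea of comparing $Q$ with the homogeneous polynomial $\sigma_k$ is also taken from there. Sauermann then cuts the cube at a threshold depending on $n$, approximates the integrand by an exponential, and bounds the integral from above and from below separately. Her argument uses the inequalities of Bonferroni and Maclaurin, and it controls the tail of the integral $C_k$ by an induction over a two-parameter family of integrals. Later work of Pittel \cite{pittel}, for a growing number of voters, and of Berchenko and Liu \cite{berchenko-liu}, on the size of the Smith set, builds on the same representation. The latter paper relies on \cite{sauermann} for the finiteness of $C_k$.

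Our argument removes $n$ from the problem before making any estimate. The integral depends only on the volumes of the sets $\{Q\leq t\}$, and we show that these volumes are $v\cdot t^{2-1/k}+O_k(t^2)$ for a constant $v$. The theorem then follows from Euler's beta integral. No cutoff is needed, which is why the logarithm disappears, and neither is the exponential approximation. Bounding the monomials one at a time replaces the two classical inequalities, and one change of variables at the median coordinate replaces the induction. The relation we use between $C_k$ and $v$ is a well-known property of homogeneous functions (see Lasserre \cite{lasserre}), and we include its derivation.

One can also let the voters draw their rankings independently from an arbitrary common distribution. The second result of \cite{sauermann} says how unlikely a Condorcet winner can then be.

\begin{theorem}\label{thm-minimum}
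Let $n,k\geq 1$. If $2k-1$ voters draw rankings of $A_1,\dots,A_n$ independently from a distribution $\pi$, then a Condorcet winner exists with probability at least
\begin{equation}\label{eq-minimum}
n^{-(2k-2)}\cdot\sum_{\ell=0}^{k-1}\binom{2k-1}{\ell}(n-1)^\ell.
\end{equation}
Equality holds for the uniform distribution $\pi^*$ on the $n$ cyclic shifts of the ranking $(A_1,\dots,A_n)$.
\end{theorem}

This minimum was also treated earlier by Krishnamoorthy and Raghavachari \cite{krishnamoorthy-raghavachari}. Both they and Sauermann reduce the problem to minimizing a sum of binomial tails, and we do the same. These tails are convex only on $[0,1/2]$, which leads to case distinctions in both papers. We avoid the cases by checking the Schur--Ostrowski condition (see \cite[Chapter 3]{marshall-olkin}) and running the usual smoothing argument.

\textit{Notation and Organization.} Throughout, $m=2k-1$, and $\Vol$ is Lebesgue measure on $\mathbb{R}^m$. Constants implied by $O_k$ depend only on $k$. Sections \ref{sect-impartial} and \ref{sect-minimum} derive Theorems \ref{thm-impartial} and \ref{thm-minimum} from three auxiliary statements, which are proved in Section \ref{sect-lemmas}. We do not assume any result from the works cited above.

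\section{Condorcet winners in an impartial culture}\label{sect-impartial}

This section proves Theorem \ref{thm-impartial}. For $k=1$, both the probability and $C_1$ equal $1$. So let $k\geq 2$ and $n\geq 2$, and put $\alpha=m/k=2-1/k$.

To generate the rankings, let every voter give every alternative an independent uniform score in $[0,1]$ and prefer lower scores. Condition on the vector $x\in[0,1]^m$ of scores given to $A_1$. The number $Z$ of voters who prefer a given rival to $A_1$ is then the number of successes in $m$ independent trials with success probabilities $x_1,\dots,x_m$. Each rival therefore defeats $A_1$ with probability
\[Q(x)=\PP(Z\geq k),\]
independently of the other rivals. By symmetry and the uniqueness of the winner,
\begin{equation}\label{eq-integral}
\PP(\text{there is a Condorcet winner})=n\int_{[0,1]^m}(1-Q(x))^{n-1}\diff x.
\end{equation}

For $t>0$, we compare the two regions
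\[K_t=\{x\in[0,\infty)^m : \sigma_k(x)\leq t\}\qquad\text{and}\qquad L_t=\{x\in[0,1]^m : Q(x)\leq t\}.\]
This takes two lemmas, whose proofs are deferred to Section \ref{sect-lemmas}.

\begin{lemma}\label{lem-inclusions}
For $0<t\leq 1$, we have $K_t\cap[0,1]^m\subseteq L_t\subseteq K_{t+4^m t^{1+1/k}}$.
\end{lemma}

\begin{lemma}\label{lem-outside}
For $t>0$, we have $\Vol(K_t\setminus[0,1]^m)\leq m!\cdot t^2$.
\end{lemma}

Let $v=\Vol(K_1)$. Then $v>0$ because $K_1$ contains a small cube, and $v\leq 1+m!$ by Lemma \ref{lem-outside}. Since $K_t=t^{1/k}K_1$, we have $\Vol(K_t)=vt^\alpha$. For $0<t\leq 1$, the two lemmas now give
\[vt^\alpha-m!\cdot t^2\leq \Vol(L_t)\leq vt^\alpha\bigl(1+4^mt^{1/k}\bigr)^\alpha.\]
The last factor is $1+O_k(t^{1/k})$, and $\alpha+1/k=2$. Hence
\begin{equation}\label{eq-volume}
\Vol(L_t)=vt^\alpha+O_k(t^2)\qquad\text{for }0<t\leq 1.
\end{equation}

It remains to express $C_k$ and (\ref{eq-integral}) through these volumes. Writing $e^{-\sigma_k(x)}=\int_{\sigma_k(x)}^\infty e^{-t}\diff t$ and exchanging the order of integration, we get
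\[C_k=\int_0^\infty e^{-t}\Vol(K_t)\diff t=v\cdot\Gamma(\alpha+1).\]
In particular, $0<C_k<\infty$. In the same way, writing $(1-Q(x))^{n-1}=\int_{Q(x)}^1(n-1)(1-t)^{n-2}\diff t$ turns (\ref{eq-integral}) into
\begin{equation}\label{eq-layers}
\PP(\text{there is a Condorcet winner})=n(n-1)\int_0^1(1-t)^{n-2}\Vol(L_t)\diff t.
\end{equation}
For fixed $a>0$, the beta integral and Stirling's formula give
\[n(n-1)\int_0^1(1-t)^{n-2}\,t^a\diff t=\frac{\Gamma(a+1)\Gamma(n+1)}{\Gamma(n+a)}=\Gamma(a+1)\cdot n^{1-a}\bigl(1+O_a(1/n)\bigr).\]
Insert (\ref{eq-volume}) into (\ref{eq-layers}), and apply this formula with $a=\alpha$ and with $a=2$. The probability comes out as
\[v\cdot \Gamma(\alpha+1)\cdot n^{1-\alpha}\bigl(1+O_k(1/n)\bigr)+O_k(1/n)=C_k\cdot n^{-(k-1)/k}+O_k(1/n),\]
which proves Theorem \ref{thm-impartial}.\qed

\section{The least possible probability of a Condorcet winner}\label{sect-minimum}

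We turn to Theorem \ref{thm-minimum}. For $x\in[0,1]$, let $p(x)$ be the probability of at least $k$ successes in $m$ independent trials with success probability $x$. Summing over the number $\ell$ of failures shows that the expression (\ref{eq-minimum}) equals $n\cdot p(1/n)$. We need the following inequality, which appears in \cite{sauermann} and gets a shorter proof in Section \ref{sect-lemmas}.

\begin{proposition}\label{prop-smoothing}
If $x_1,\dots,x_n\geq 0$ have sum $1$, then $p(x_1)+\dots+p(x_n)\geq n\cdot p(1/n)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-minimum}]
The case $n=1$ is trivial, so let $n\geq 2$. Let $x_j$ be the probability under $\pi$ that $A_j$ is ranked first. With probability $p(x_j)$, at least $k$ voters rank $A_j$ first, and then $A_j$ is a Condorcet winner. These $n$ events are disjoint, so Proposition \ref{prop-smoothing} gives the lower bound.

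Among the cyclic shifts, only the one beginning with $A_j$ places $A_j$ above $A_{j-1}$ (with indices taken modulo $n$). So under $\pi^*$, the alternative $A_j$ is a Condorcet winner exactly when at least $k$ voters rank it first. As all $x_j$ equal $1/n$, a Condorcet winner exists with probability $n\cdot p(1/n)$.
\end{proof}

\section{Proofs of the auxiliary statements}\label{sect-lemmas}

\subsection{Proof of Lemma \ref{lem-inclusions}}

Let $x\in[0,1]^m$, and consider the trials defining $Z$. The product of any given coordinates of $x$ is the probability that the corresponding trials all succeed. Hence $\sigma_k(x)$ is the expectation of $\binom{Z}{k}$. This binomial coefficient is $0$ if $Z<k$, is $1$ if $Z=k$, and lies between $1$ and $2^m$ if $Z>k$. Therefore
\[Q(x)\leq\sigma_k(x)\leq Q(x)+2^m\cdot\PP(Z>k).\]
The first inequality gives the first inclusion.

For the second inclusion, suppose that $Q(x)\leq t$. Then any $k$ coordinates of $x$ have product at most $t$, since the success of $k$ given trials implies $Z\geq k$. Among any $k+1$ coordinates, the $k$ largest have product at most $t$, so the smallest is at most $t^{1/k}$. Thus any $k+1$ coordinates have product at most $t^{1+1/k}$. The union bound yields $\PP(Z>k)\leq 2^mt^{1+1/k}$, and so $\sigma_k(x)\leq t+4^mt^{1+1/k}$.\qed

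\subsection{Proof of Lemma \ref{lem-outside}}

By symmetry, it is enough to show that the part of $K_t\setminus[0,1]^m$ with $x_1\geq\dots\geq x_m>0$ has volume at most $t^2$. On this part, $x_1>1$ and $x_1\cdots x_k\leq\sigma_k(x)\leq t$. We keep the largest coordinate and measure the others relative to the median, by substituting
\[x_1=u_1,\qquad x_k=y,\qquad x_i=u_iy\quad\text{for }i\notin\{1,k\}.\]
The Jacobian is $y^{m-2}=y^{2k-3}$, and the new variables satisfy
\[u_1,\dots,u_{k-1}\geq 1,\qquad 0<u_{k+1},\dots,u_m\leq 1,\qquad y^{k-1}\leq\frac{t}{u_1\cdots u_{k-1}}.\]
Integrating first over $y$ and then over $u_{k+1},\dots,u_m$, we find that the volume is at most
\[\int_1^\infty\!\!\dots\int_1^\infty\frac{1}{2k-2}\left(\frac{t}{u_1\cdots u_{k-1}}\right)^2\diff u_1\dots\diff u_{k-1}=\frac{t^2}{2k-2}\leq t^2,\]
as required.\qed

\subsection{Proof of Proposition \ref{prop-smoothing}}

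The function $p$ is the distribution function of the median of $m$ independent uniform variables in $[0,1]$, so its derivative is the density $p'(x)=m\binom{m-1}{k-1}(x(1-x))^{k-1}$. If $a\geq b\geq 0$ and $a+b\leq 1$, then
\[a(1-a)-b(1-b)=(a-b)(1-a-b)\geq 0,\]
and hence $p'(a)\geq p'(b)$.

Unless all of $x_1,\dots,x_n$ equal $1/n$, there are indices with $x_i>1/n>x_j$. Decrease $x_i$ and increase $x_j$ at the same rate until one of them reaches $1/n$. Throughout this motion we have $x_i\geq x_j$ and $x_i+x_j\leq 1$, so $p(x_i)+p(x_j)$ does not increase. Each such step raises the number of variables equal to $1/n$. After at most $n$ steps all of them equal $1/n$, and the sum $p(x_1)+\dots+p(x_n)$ has not increased.\qed

\end{document}
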